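# The orders of regular nut graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauci, Pisanski and Sciriha asked for the orders of the $d$-regular nut graphs, for each degree $d$. The answer was known for $d\le 12$. We prove that for $d\ge 13$ a $d$-regular nut graph of order $n$ exists if and only if $n\ge d+4$ and $nd$ is even, apart from three pairs $(n,d)$ that we leave undecided. This solves the problem for every degree other than 14 and 18. It also answers, for all degrees, a finiteness question of Fowler, Gauci, Goedgebeur, Pisanski and Sciriha.

## 1. Introduction

A vector is *full* if it has no zero entry. A *nut graph* is a simple graph on at least two vertices whose adjacency matrix has a one-dimensional kernel spanned by a full vector [1]. Let $N(d)$ be the set of orders of $d$-regular nut graphs. Gauci, Pisanski and Sciriha [2] posed the problem of determining $N(d)$ for every $d$. Fowler et al. [3] asked the weaker question of whether $N(d)$ omits only finitely many orders for each $d\ge3$ (see also [4, Question 1]). For odd $d$, only even orders are meant.

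### Previous results

**Theorem A** ([2] for $d\le4$, [3] for $5\le d\le11$, [4] for $d=12$). *The set $N(d)$ is empty for $d\le 2$. For $3\le d\le12$ it consists of the integers $n$ with $nd$ even that are listed below.*

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|
| $n$ | 12, ≥18 | 8, 10, 12, ≥14 | ≥10 | ≥12 | ≥12 | 12, ≥14 | ≥16 | ≥15 | ≥16 | ≥16 |

Bašić, Damnjanović and Fowler [5] proved that $N(d)$ is infinite for every $d\ge3$. Damnjanović then solved the vertex-transitive version of the problem.

**Theorem B** ([6]). *A $d$-regular Cayley nut graph of order $n$ exists in each of these cases:*

- *$d\ge4$, $4\mid d$, $n$ is even and $n\ge d+4$;*
- *$d\ge6$, $d\equiv2\pmod 4$, $4\mid n$ and $n\ge d+6$.*

No other parameters are possible for vertex-transitive nut graphs [3]. Three classes therefore remained open for $d\ge13$: odd degree, odd order, and $n\equiv d\equiv2\pmod4$.

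### The new result

**Theorem 1.** *Let $d\ge13$ and $(n,d)\notin\{(18,14),(19,14),(22,18)\}$. A $d$-regular nut graph of order $n$ exists if and only if $n\ge d+4$ and $nd$ is even.*

We do not decide the three excluded pairs. Theorems A and 1 decide every other pair, and they give the following.

**Corollary 2.** *For every $d\ge3$, the set $N(d)$ contains all but finitely many $n$ with $nd$ even. For $d\ge5$ it contains every such $n\ge d+6$.*

The proof uses Theorems A and B. All other finite verifications are written out and can be checked by hand.

### Method

Our starting point is the idea behind the orbit theorem of Bašić, Fowler and Pisanski [7]. An automorphism of a nut graph preserves or reverses the kernel vector, and edges are *like* or *unlike* according to the signs at their ends. They use this to obtain obstructions. We use it to construct graphs.

We prescribe a sign-reversing involution and record the like and unlike edges in a sparse signed matrix. Further like and unlike edges can be added in cancelling sets of four, which raises the degree and keeps the kernel vector. Parity arguments exclude other kernel vectors. A nut graph of odd order has no sign-reversing automorphism [7], so we also allow fixed triples of twin vertices and break the symmetry at the end.

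Signed nut graphs were introduced in [8]. The splitting of the spectrum of a double cover is standard; see [9].

**Notation.** Put $r=n-d$. Call $(d,r)$ *realisable* if there is a $d$-regular nut graph of order $d+r$. We write $\mathbf 1$, $J$ and $\mathbf e_v$ for the all-ones vector, the all-ones matrix and the unit vectors.

## 2. Complements and switching

Let $G$ be $d$-regular with $d>0$, and let $H$ be its complement, which is $(r-1)$-regular. The matrices $A(G)$ and $J-A(G)=I+A(H)$ are symmetric with constant nonzero row sums. Both kernels are therefore orthogonal to $\mathbf 1$, and

$$\ker A(G)=\ker (I+A(H))\subseteq \mathbf 1^\perp. \tag{1}$$

**Lemma 3.** *Let $M$ be a real symmetric matrix with kernel $K$. Suppose the vectors $a_1,b_1,\dots,a_t,b_t$ define linearly independent functionals on $K$. Then*

$$\ker\Big(M\pm\sum_i(a_ib_i^T+b_ia_i^T)\Big)=\{y\in K: a_i\cdot y=b_i\cdot y=0\text{ for all }i\}.$$

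*Proof.* Let $y$ lie in the left side. Pairing with any $z\in K$ gives
$$\sum_i\big((b_i\cdot y)(a_i\cdot z)+(a_i\cdot y)(b_i\cdot z)\big)=0.$$
By independence all $a_i\cdot y$ and $b_i\cdot y$ vanish, and then $My=0$. The reverse inclusion is clear. ∎

**Lemma 4.** *Suppose $(d,r)$ is realisable.*

1. *If $r\ge5$ is odd, then $(d+r,r)$ is realisable.*
2. *If $r\in\{5,8\}$, then $(d+12,r)$ is realisable.*

*Proof.* Let $H$ be the complement of the given nut graph, and let $x$ span $\ker(I+A(H))$.

(1) Put $t=(r-1)/2$. Some edge $uv$ of $H$ has $x_u+x_v\ne0$, since otherwise the kernel equation at $v$ would read $(2-r)x_v=0$. As $H$ has more than $t$ edges, we can choose distinct edges $u_1v_1,\dots,u_tv_t$ with
$$\sigma=\sum_i(x_{u_i}+x_{v_i})\ne0.$$

Add to $H$ a disjoint complete graph on $w_0,\dots,w_{2t}$. The kernel of $I+A$ is now spanned by $x$ and the zero-sum vectors on the new vertices. For each $i$, replace the edges $u_iv_i$ and $w_{2i-1}w_{2i}$ by $u_iw_{2i}$ and $v_iw_{2i-1}$. This preserves all degrees.

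Apply Lemma 3 with $a_i=\mathbf e_{u_i}-\mathbf e_{w_{2i-1}}$ and $b_i=\mathbf e_{v_i}-\mathbf e_{w_{2i}}$. The new kernel is spanned by the extension of $x$ with values $x_{u_i},x_{v_i},-\sigma$ at $w_{2i-1},w_{2i},w_0$. This vector is full.

(2) Let $C$ be the circulant graph on $\mathbb Z_{12}$ with steps $\pm1,\pm3$. Its eigenvalues are $2\cos(j\pi/6)+2\cos(j\pi/2)$. For $j=0,\dots,6$ these are $4,\sqrt3,-1,0,1,-\sqrt3,-4$. Hence $\ker(I+A(C))$ consists of the sequences with $y_{i+2}=y_{i+1}-y_i$, and $\ker A(C)$ of those with $y_{i+2}=-y_i$.

For $r=5$ let $H'=C$ and $(p,q)=(0,1)$. For $r=8$ let $H'$ be the complement of $C$ and $(p,q)=(0,5)$. In both cases $H'$ is $(r-1)$-regular, $pq$ is an edge, and $y_p,y_q$ are free coordinates on $\ker(I+A(H'))$. Every entry of a kernel vector is one of $\pm y_p$, $\pm y_q$, $\pm(y_p-y_q)$.

The kernel equations force $H$ to have an edge $uv$ with $x_ux_v<0$. In the disjoint union of $H$ and $H'$, replace $uv,pq$ by $uq,vp$. By Lemma 3 the kernel is spanned by the extension of $x$ with $y_p=x_u$ and $y_q=x_v$, which is full. ∎

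## 3. Sketches and their covers

A *sketch* on an $m$-set $V$ is a symmetric matrix $S$ with off-diagonal entries in $\{0,\pm1\}$ and diagonal entries $\ell_v\in\{0,1\}$. A vertex is *looped* if $\ell_v=1$. The nonzero off-diagonal entries define a simple graph $\Gamma$. The *degree* of $v$ is $\delta(v)=\sum_u|S_{uv}|$, so a loop counts once. Let $o(S)$ be the number of vertices of odd degree, and put

$$\kappa(S)=\sum_v\lceil\delta(v)/2\rceil \bmod 2.$$

### 3.1 The cover

Let $F$ be a graph on $V$ that is edge-disjoint from $\Gamma$. Let $O_1,\dots,O_q\subseteq V$, where $q\ge0$, have indicator vectors $z_1,\dots,z_q$. Let $q_v$ be the number of these sets that contain $v$.

Define a graph $G_0$ with two vertices $v^+,v^-$ for each $v\in V$ and $q$ further triples of vertices. Its edges are as follows.

- If $S_{uv}=-1$, take the like edges $u^+v^+$ and $u^-v^-$.
- If $S_{uv}=1$, take the unlike edges $u^+v^-$ and $u^-v^+$. For $u=v$ this is a single edge.
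- If $uv\in F$, take all four edges between $u^\pm$ and $v^\pm$.
- Join every vertex of the $i$th triple to $v^+$ and $v^-$ for all $v\in O_i$.

The graph $G_0$ has order $2m+3q$. It is $d$-regular exactly when

$$\delta(v)+2\deg_F(v)+3q_v=d\ \text{ for all }v,\qquad 2|O_i|=d\ \text{ for all }i. \tag{2}$$

Put $T=|S|+2A(F)$, with the absolute value taken entrywise. Consider a vector with value $s_v$ at both $v^\pm$ and value $\tau_i/3$ on the $i$th triple. It lies in $\ker A(G_0)$ exactly when

$$Ts+\sum_i\tau_iz_i=0,\qquad z_i\cdot s=0\ \text{ for all }i. \tag{3}$$

If (2) holds, then by (1) every solution of (3) satisfies

$$2(\mathbf 1\cdot s)+\sum_i\tau_i=0. \tag{4}$$

**Lemma 5.** *Suppose that:*

- *$\ker S$ is spanned by a full vector $x$;*
- *(2) holds, and (3) has only the zero solution;*
- *there are distinct edges $u_iv_i$ of $\Gamma$, for $1\le i\le q$, with $u_i,v_i\in O_i$ and $x_{u_i}+S_{u_iv_i}x_{v_i}\ne0$.*

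*Then there is a $d$-regular nut graph of order $2m+3q$.*

*Proof.* The vertex space of $G_0$ is the direct sum of three $A(G_0)$-invariant subspaces:

- Vectors with opposite values on each pair $v^\pm$ that vanish on the triples. Here $A(G_0)$ acts as $-S$.
- Vectors supported on the triples with sum zero on each triple. Here it acts as zero.
- Vectors constant on each pair and each triple. Here it is nonsingular, by the hypothesis on (3).

So the kernel is spanned by the second subspace and the vector $\tilde x$ given by $\tilde x(v^\pm)=\pm x_v$.

Fix $i$, and let $t_1,t_2,t_3$ be the $i$th triple. Put $u=u_i^+$, and let $v$ be the member of $\{v_i^+,v_i^-\}$ not adjacent to $u$. Then
$$\tilde x(u)+\tilde x(v)=x_{u_i}+S_{u_iv_i}x_{v_i}\ne0.$$
Replace the edges $t_1v,t_2u$ by $t_1t_2,uv$. Doing this for every $i$ gives a simple $d$-regular graph.

Apply Lemma 3 with $a_i=\mathbf e_{t_1}-\mathbf e_u$ and $b_i=\mathbf e_{t_2}-\mathbf e_v$. The new kernel is spanned by the extension of $\tilde x$ with values $\tilde x(u)$, $\tilde x(v)$, $-\tilde x(u)-\tilde x(v)$ on the $i$th triple. This vector is full. ∎

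### 3.2 A supply of sketches

A sketch is *good* if it has a full integer kernel vector and has rank $m-1$ over $\mathbb F_2$. Let $x$ be such a vector with coprime entries. It spans the kernel over $\mathbb R$, and its reduction spans the kernel over $\mathbb F_2$. An edge $uv$ of $\Gamma$ is *mixed* if $\delta(u)=\delta(v)=3$ and $x_u\not\equiv x_v\pmod 2$.

We use three operations. The second is a signed form of the subdivision constructions in [1]. Write $\sigma=S_{uv}$.

- **(O1)** At a loopless vertex $v$ of degree 2, add a loop and join $v$ with sign $+1$ to a new looped vertex $p$.
- **(O2)** Replace an edge $uv$ by a path $u,p_1,p_2,v$ with signs $1,-1,\sigma$. The new vertices are loopless.
- **(O3)** Replace a mixed edge $uv$ by a path $u,p_1,p_2,p_3,v$ with signs $1,1,1,\sigma$. The new vertices are looped.

Over any field, the kernel equations at the new vertices have the unique solutions

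$$x_p=-x_v;\qquad (x_{p_1},x_{p_2})=(\sigma x_v,x_u);\qquad (x_{p_1},x_{p_2},x_{p_3})=(\sigma x_v,\,-x_u-\sigma x_v,\,x_u),$$

respectively. Substituting them restores the original equations at the old vertices. Hence **each operation preserves goodness.**

Each operation also preserves $\kappa$ and creates no $K_{3,3}$ subgraph in $\Gamma$. Operations (O1) and (O2) add one and two vertices of even degree, respectively. Operation (O3) adds three vertices of degree 3. It can be repeated, because $up_1$ is again mixed.

**Lemma 6.** *There are good sketches $S_1,\dots,S_{10}$ with the following parameters.*

| | $S_1$ | $S_2$ | $S_3$ | $S_4$ | $S_5$ | $S_6$ | $S_7$ | $S_8$ | $S_9$ | $S_{10}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| vertices of odd degree | 6 | 7 | 8 | 9 | 10 | 11 | 3 | 4 | 4 | 5 |
| vertices of even degree | 0 | 0 | 0 | 0 | 0 | 0 | 3 | 3 | 4 | 4 |
| $\kappa$ | 0 | 0 | 1 | 1 | 1 | 0 | 1 | 0 | 1 | 0 |

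*Each has a mixed edge, no $K_{3,3}$ subgraph, and all degrees between 2 and 5. In each, every vertex of degree 4 is looped and at most one vertex of degree 5 is loopless. Each of $S_7,\dots,S_{10}$ has a loopless vertex of degree 2.*

The sketches are listed and verified in the Appendix.

## 4. Choosing the graph $F$

We use the following theorem of Fulkerson, Hoffman and McAndrew [10]; see also [11]. Let $B$ be a graph in which any two vertex-disjoint odd cycles are joined by an edge. Let $f$ be a nonnegative integer function on its vertices, and put $g=\deg_B-f$. Then $B$ has an *$f$-factor*, meaning a spanning subgraph with degrees $f$, if and only if $\sum f$ is even and

$$f(X)+g(Y)\ge e_B(X,Y)\quad\text{for all disjoint vertex sets }X,Y.$$

Here $f(X)=\sum_{v\in X}f(v)$, and $e_B(X,Y)$ counts the edges between $X$ and $Y$.

**Lemma 7.** *Let $B$ be the complement of a $K_{3,3}$-free graph on $m$ vertices. Let $f$ be an integer function with even sum, and put $g=\deg_B-f$. Let $\alpha,\beta\ge1$ be integers such that $f\ge\alpha$ and $g\ge\beta-1$ everywhere, with $g=\beta-1$ at no more than $\lambda$ vertices. If*

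$$\alpha\beta\ge\lambda+\lfloor (m-\alpha-\beta)^2/4\rfloor,$$

*then $B$ has an $f$-factor.*

*Proof.* Two disjoint odd cycles with no edge between them would give a $K_{3,3}$ in the complement. So it suffices to show that $f(X)+g(Y)\ge|X||Y|$.

This is clear if $|Y|\le\alpha$ or $|X|\le\beta-1$. Otherwise write $|Y|=\alpha+i$ and $|X|=\beta+j$, where $i,j\ge0$ and $i+j\le m-\alpha-\beta$. Then

$$f(X)+g(Y)-|X||Y|\ge\alpha|X|+\beta|Y|-\lambda-|X||Y|=\alpha\beta-ij-\lambda\ge0.\qquad∎$$

Now let $S$ be a good sketch with $K_{3,3}$-free graph, built from one of the sketches in Lemma 6 with (O3) as the last step. Let $p_0,\dots,p_4$ be the path created by that step. Put

$$a=\mathbf e_{p_0}-\mathbf e_{p_1},\qquad b=\mathbf e_{p_3}-\mathbf e_{p_4}.$$

The next lemma shows that one switch in $F$ is enough to remove unwanted kernel vectors, whatever the rest of $F$ may be.

**Lemma 8.** *If $M$ is a symmetric integer matrix with $M\equiv S\pmod2$, then at least one of $M$ and $M'=M+2(ab^T+ba^T)$ is nonsingular.*

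*Proof.* Congruences are modulo 2. Since the subdivided edge was mixed, $a\cdot x$ and $b\cdot x$ are odd. The vector $w=\mathbf e_{p_1}+\mathbf e_{p_3}$ satisfies $Sw\equiv a+b$ and $(a+b)\cdot w=0$.

Suppose $My=0$ and $M'y'=0$, where each of $y,y'$ is an integer vector with coprime entries. Then $y\equiv y'\equiv x$, so $y'=y+2h$ for an integer vector $h$. From $y^TM'y'=0$ and $y^TM=0$ we obtain

$$(a\cdot y)(b\cdot y)+(a\cdot y)(b\cdot h)+(b\cdot y)(a\cdot h)=0.$$

Thus $(a+b)\cdot h$ is odd.

On the other hand, $M'y'=0$ gives $Mh=-(b\cdot y')a-(a\cdot y')b$. Hence $Sh\equiv a+b\equiv Sw$, so $h\equiv w$ or $h\equiv w+x$. In both cases $(a+b)\cdot h$ is even, a contradiction. ∎

Let $\Gamma^*$ be $\Gamma$ together with the four edges $p_0p_4,\ p_1p_3,\ p_0p_3,\ p_1p_4$. This graph is also $K_{3,3}$-free. Indeed, $\{p_0,p_4\}$ separates $\{p_1,p_2,p_3\}$ from the other vertices. As $K_{3,3}$ is 3-connected and has six vertices, a copy would avoid $p_1,p_2,p_3$. It would then lie in the graph of the sketch before the last step.

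Put $D(v)=5$ for $v\in\{p_0,p_1,p_3,p_4\}$ and $D(v)=\delta(v)$ otherwise. When $d+r=2m+3q$, define

$$f(v)=\frac{d-D(v)-3q_v}{2},\qquad g(v)=\frac{r-2-D(v)-3(q-q_v)}{2}+\ell_v. \tag{5}$$

Then $f(v)+g(v)=m-1-D(v)+\ell_v$, which is the degree of $v$ in the complement of $\Gamma^*$.

**Lemma 9.** *In this setting, suppose either that $q=0$, or that $q=1$ and $O_1$ has size $d/2$ and contains $p_0,p_1$. If the complement of $\Gamma^*$ has an $f$-factor $F_0$, then $(d,r)$ is realisable.*

*Proof.* Both $F=F_0+\{p_0p_4,p_1p_3\}$ and $F=F_0+\{p_0p_3,p_1p_4\}$ satisfy (2). Their matrices $T$ differ by $2(ab^T+ba^T)$.

Put $M=T$ if $q=0$, and $M=T-2(z_1\mathbf 1^T+\mathbf 1z_1^T)$ if $q=1$. Then $M\equiv S\pmod 2$. By (4), every solution of (3) satisfies $Ms=0$. By Lemma 8, $M$ is nonsingular for one of the two choices of $F$. For that choice (3) has only the zero solution.

Apply Lemma 5. When $q=1$ use the edge $p_0p_1$, for which $x_{p_0}+x_{p_1}$ is odd. ∎

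## 5. The three main families

**Proposition 10 (odd degree).** *If $d\ge13$ and $r\ge d-4$ are both odd, then $(d,r)$ is realisable.*

*Proof.* Take $q=0$ and $m=(d+r)/2\ge11$. We need a sketch of order $m$ with all degrees odd and $\kappa\equiv m(d+1)/2\pmod 2$.

The sketches $S_1,\dots,S_6$ cover all six combinations of $\kappa$ and order modulo 3. Choose the one with the required $\kappa$ and with order congruent to $m$. Its order is at most $m-3$. This is automatic for $m\ge12$. For $m=11$ we have $(d,r)=(13,9)$, and the choice is $S_3$. Apply (O3) until the order is $m$.

In (5) we have $D(v)\in\{3,5\}$, and $\sum f\equiv m(d+1)/2-\kappa\equiv0\pmod 2$. Take $\alpha=(d-5)/2$ and $\beta=(r-5)/2$, so that $m-\alpha-\beta=5$. Then $f\ge\alpha$. Also $g\ge\beta$, except that $g=\beta-1$ at loopless vertices with $D=5$. There are at most three of these.

If $r\ge11$, then $\alpha\beta\ge12\ge3+6$.

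If $r=9$, then $d=13$ and $\alpha\beta=8$. In $S_3$ all vertices of degree 5 are looped, and the listed mixed edge has just one loopless end. So we may take $\lambda=1$, and $8\ge1+6$.

Lemmas 7 and 9 finish the proof. ∎

**Proposition 11 (odd order).** *If $d\ge14$ is even and $r\ge d-3$ is odd, then $(d,r)$ is realisable.*

*Proof.* Write $d=2k$ and $r=2l+3$, so that $k\ge7$ and $l\ge k-3\ge4$. Take $q=1$ and $m=k+l$. Choose a starting sketch as follows.

| | $k\equiv0\pmod 3$ | $k\equiv1\pmod 3$ | $k\equiv2\pmod 3$ |
|---|---|---|---|
| $kl$ even | $S_1$ | $S_8$ | $S_{10}$ |
| $kl$ odd | $S_7$ | $S_9$ | $S_3$ |

The chosen sketch has $\kappa\equiv kl\pmod 2$, $o(S)\equiv k\pmod3$ and $o(S)\le k-3$. For $S_3$, note that $k$ is odd, so $k\ge11$.

Raise the number of vertices of even degree to $l$, using (O2) away from the listed mixed edge and at most one (O1). Then use (O3), at least once, to raise $o(S)$ to $k$. Let $O_1$ be the set of vertices of odd degree.

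The function $f$ in (5) is integral, and
$$\sum f\equiv mk-\kappa-k\equiv kl-\kappa\equiv0\pmod2.$$
Every vertex of degree 4 is looped, so (5) gives $f\ge k-4$ and $g\ge l-2$ everywhere.

If $l\ge5$, apply Lemma 7 with $\alpha=k-4$, $\beta=l-2$ and $\lambda=0$. Here $m-\alpha-\beta=6$ and $\alpha\beta\ge9$.

If $l=4$, then $k=7$, and the sketch is $S_8$ after one (O1) and one (O3). It has no vertex of degree 5, and $p_0,p_1,p_3,p_4$ are all looped. So $g\ge3$, except that $g=2$ at the two vertices of degree 4. Apply Lemma 7 with $m=11$, $\alpha=\beta=3$ and $\lambda=2$; indeed $9\ge2+6$.

In both cases Lemma 9 finishes the proof. ∎

**Proposition 12.** *If $d\ge14$, $d\equiv2\pmod4$, $r\ge12$ and $4\mid r$, then $(d,r)$ is realisable.*

*Proof.* Write $d=2k$, with $k\ge7$ odd. Take $q=2$ and $m=k+r/2-3$, which is even.

Start from $S_1$, labelled as in the Appendix. Subdivide the edge $ab$ repeatedly by (O2) until the order is $m$. There are $m-6=(k-3)+(r-12)/2$ new vertices. Each has degree 2 and an odd $x$-value. Also

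$$\sum_v\delta(v)=18+2(m-6)\equiv2\pmod4. \tag{6}$$

Choose a set $U$ of $k-3$ new vertices, and put
$$O_1=U\cup\{c,X,Y\},\qquad O_2=U\cup\{a,b,e\}.$$
Then $|O_i|=k$, the number $z_1\cdot x$ is odd, and $S\mathbf 1\equiv z_1+z_2\pmod2$.

We seek $F$ directly in the complement of $\Gamma$, so we use (5) with $D=\delta$. By (6), the sum $\sum f=mk-\frac12\sum\delta-3k$ is even. We have $f\ge\alpha:=k-4\ge3$.

- If $r=12$, every vertex lies in some $O_i$, and $g\ge\beta:=2$. Then $m-\alpha-\beta=5$ and $\alpha\beta\ge6$.
- If $r\ge16$, then $g\ge\beta:=r/2-5\ge3$. Then $m-\alpha-\beta=6$ and $\alpha\beta\ge9$.

So Lemma 7, with $\lambda=0$, provides $F$ satisfying (2).

Suppose (3) has a nonzero solution $(s,\tau_1,\tau_2)$. We may take it integral with coprime entries. By (4), $\tau_1\equiv\tau_2\pmod2$. Reducing (3) gives $S(s+\tau_1\mathbf 1)\equiv0$, so
$$s\equiv\tau_1\mathbf 1+\varepsilon x\pmod2$$
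for some integer $\varepsilon$. Since $k$ and $z_1\cdot x$ are odd, $z_1\cdot s=0$ forces $\varepsilon\equiv\tau_1$. By coprimality both are odd. Thus $s\equiv\mathbf 1+x\pmod 2$.

By (3), $s^TTs=0$. The matrix $T-S$ has even entries and zero diagonal. Moreover, $s^TSs$ modulo 4 depends only on $s$ modulo 2. Therefore

$$0=s^TTs\equiv(\mathbf 1+x)^TS(\mathbf 1+x)=\mathbf 1^TS\mathbf 1\equiv\sum_v\delta(v)\equiv2\pmod4,$$

a contradiction. Lemma 5 now applies with the edges $cY$ and $be$. ∎

## 6. The cases $r=4,5,8$

In this section and the Appendix, a vertex name also denotes the corresponding coordinate. The notation "$v: L$" means that row $v$ of the matrix is the linear form $L$.

**Proposition 13.** *The pair $(d,4)$ is realisable for every $d\ge22$ with $d\equiv2\pmod4$.*

*Proof.* Let $t\ge1$ be odd. Take a path $p_0p_1\dots p_{t+1}$, vertices $a,b,c,e,f,g,h,j$, and the further edges

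$$ah,\ aj,\ gh,\ gj,\ fj,\ cf,\ eh,\ bc,\ be,\ cp_0,\ ep_{t+1}.$$

Take a second, primed copy of this graph. Add the edges $aa'$, $bb'$, and $p_ip_i'$ for $1\le i\le t$. Finally add vertices $P,Q,R,U$ and the edges

$$PQ,\ Pf,\ Pf',\ Qg,\ Qg',\qquad RU,\ Rp_0,\ Rp_0',\ Up_{t+1},\ Up_{t+1}'.$$

The result $H$ is cubic of order $24+2t$. By (1), it suffices to show that $\ker(I+A(H))$ is spanned by a full vector.

Split the kernel into the parts with $v'=\varepsilon v$, where $\varepsilon=\pm1$. The rows are

$$\begin{array}{ll}
a:\ (1+\varepsilon)a+h+j, & b:\ (1+\varepsilon)b+c+e,\\
c:\ c+b+f+p_0, & e:\ e+b+h+p_{t+1},\\
f:\ f+c+j+P, & g:\ g+h+j+Q,\\
h:\ h+a+e+g, & j:\ j+a+f+g,\\
p_0:\ p_0+p_1+c+R,\qquad & p_{t+1}:\ p_{t+1}+p_t+e+U,
\end{array}$$

and $p_i:\ p_{i-1}+(1+\varepsilon)p_i+p_{i+1}$ for $1\le i\le t$.

*Case $\varepsilon=1$.* The four fixed vertices give $P+Q=-2f=-2g$ and $R+U=-2p_0=-2p_{t+1}$. The sequence $(-1)^ip_i$ is an arithmetic progression with equal ends, so $p_i=(-1)^ip_0$.

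Rows $j,a,h$ give $j=-a-2g$, $h=2g-a$ and $e=-3g$. The sum of rows $f$ and $g$ gives $c=3a+2g$. The difference of rows $c$ and $e$ then gives $g=-a$. So the solutions are the multiples of

$$(a,b,c,e,f,g,h,j)=(1,-2,1,3,-1,-1,-3,1),$$
$$p_i=2(-1)^i,\qquad (P,Q,R,U)=(-1,3,-1,-3).$$

This vector satisfies every equation and is full.

*Case $\varepsilon=-1$.* Now $P=Q=R=U=0$. Rows $a,b,g$ give $j=-h$, $e=-c$ and $g=0$. Rows $f,j$ give $a=c=h-f$. Row $h$ gives $h=0$, and row $c$ gives $b=-p_0$.

Put $\sigma=(-1)^{(t-1)/2}$. The path rows give $p_t=\sigma p_1$ and $p_{t+1}=-\sigma p_0$. Row $e$ gives $c=-(1+\sigma)p_0$. Rows $p_0$ and $p_{t+1}$ give $2p_0+(1+\sigma)c=0$. Since $(1+\sigma)^2\ne2$, we get $p_0=0$, and then every coordinate vanishes. ∎

**Proposition 14.** *The pairs $(d,r)=(13,5)$ and $(14,8)$ are realisable.*

*Proof.* We apply Lemma 5. Let $F'$ consist of the pairs that lie in neither $\Gamma$ nor $F$. By (1), when (2) holds, system (3) is equivalent to

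$$(2-\ell_v)s_v+\sum_{uv\in\Gamma}s_u+2\sum_{uv\in F'}s_u+\sum_{i:\,v\notin O_i}\tau_i=0\quad\text{for all }v, \tag{7}$$
$$\sum_j\tau_j+2\sum_{v\notin O_i}s_v=0\quad\text{for all }i. \tag{8}$$

*The pair $(13,5)$.* Partition $\mathbb Z_6$ into $B_1=\{1,2\}$, $B_2=\{3,5\}$ and $B_3=\{4,6\}$. Take the sketch on $y_1,\dots,y_6,X_1,X_2,X_3$ with rows

$$y_i:\ X_j-y_{i-1}-y_{i+1}\quad(i\in B_j),\qquad X_j:\ X_j-\sum_{k\ne j}X_k+\sum_{i\in B_j}y_i.$$

The rows $y_i$ give $y_1=y_2=y_3=y_6=X_1/2$, $X_2=y_4+y_6$ and $X_3=y_3+y_5$. Rows $X_2$ and $X_3$ then give $X_1=X_2=X_3$. So the kernel is spanned by the vector with $y_i=1$ and $X_j=2$.

Take $q=0$ and $F'$ empty. Then (2) holds with $d=13$. In (7), the equations at the $X_j$ say that the three sums $\sum_{i\in B_j}y_i$ all equal $\rho=-(X_1+X_2+X_3)$. The other equations are
$$2y_i+y_{i-1}+y_{i+1}+X_j=0\qquad(i\in B_j).$$
Adding them gives $10\rho=0$. Multiplying them by $y_i$ and adding then gives $\sum_i(y_i+y_{i+1})^2=0$. So $y$ alternates in sign. As $y_3+y_5=0$, we get $y=0$, and hence $X=0$.

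*The pair $(14,8)$.* Take the sketch with rows

$$a:\ a+b+e-\omega;\quad b:\ a-c;\quad c:\ e-b;\quad e:\ a+c-X;$$
$$X:\ X+Y-e-\omega;\quad Y:\ X-Z;\quad Z:\ Z-Y;\quad \omega:\ \omega-a-X.$$

Rows $b,c,e,Y,Z,\omega$ give $c=a$, $b=e$, $X=Y=Z=2a$ and $\omega=3a$. Both remaining rows reduce to $e=a$. So the kernel is spanned by a full vector.

Let $O_1=V\setminus\{e\}$ and $O_2=V\setminus\{\omega\}$. Let $F'$ consist of the edge $\omega Z$ and the triangles $acY$ and $bXZ$. Then (2) holds with $d=14$.

By (8), $e=\omega=-(\tau_1+\tau_2)/2$. Now (7) gives the following equations, the last being the sum of those at $e$ and $\omega$:

$$\begin{array}{ll}
\text{(i)}\ \ a+b+2e+2c+2Y=0, & \text{(ii)}\ \ 2a+b+e+2c+2Y=0,\\
\text{(iii)}\ \ X+Y+2Z+2b+2e=0,\quad & \text{(iv)}\ \ 2X+Y+Z+2b+2e=0,\\
\text{(v)}\ \ a+2b+c+2X+2Z=0, & \text{(vi)}\ \ 2a+2c+X+2Y+Z=0,\\
\text{(vii)}\ \ 2a+c+e+2X+2Z=0.
\end{array}$$

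The differences (i)−(ii), (iii)−(iv), (v)−(vii) and (ii)−(vi) give in turn $e=a$, $Z=X$, $b=a$ and $X=a$. Then (v) and (iii) give $c=Y=-7a$, and (ii) becomes $-24a=0$. Thus $s=0$, and (7) gives $\tau_1=\tau_2=0$. Lemma 5 applies with the edges $X\omega$ and $eX$. ∎

## 7. Proof of Theorem 1

*Necessity.* The product $nd$ is twice the number of edges. If $r=1$, $2$ or $3$, the complement $H$ is edgeless, a perfect matching, or a union of cycles, respectively. The nullity of $I+A(H)$ is then $0$, $n/2$, or even. By (1), the graph is not a nut graph.

*Sufficiency.* Let $d\ge13$ and $r\ge4$, with $d$ even or $r$ odd.

Suppose first that $r$ is even, so that $d$ is even. Theorem B applies unless $d\equiv2\pmod4$ and $4\mid r$. In that situation there are three cases.

- If $r\ge12$, use Proposition 12.
- If $r=8$, the degrees $6$, $10$ and $14$ are realisable by Theorem A and Proposition 14. Lemma 4(2) gives all the others.
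- If $r=4$, Proposition 13 applies unless $d\in\{14,18\}$. These give the excluded pairs $(n,d)=(18,14)$ and $(22,18)$.

Next let $r=5$. The degrees $7,10,11,12$ are realisable by Theorem A, and $13$ by Proposition 14. Degree $19$ follows from degree $7$ by Lemma 4(2). Lemma 4(1) then gives every $d\ge13$ except $14$, which is the excluded pair $(n,d)=(19,14)$.

Finally let $r\ge7$ be odd. We show by induction that $(d,r)$ is realisable for all $d\ge5$. For $5\le d\le12$ this is Theorem A. Let $d\ge13$. If $d\ge r+5$, apply Lemma 4(1) to $(d-r,r)$. Otherwise $r\ge d-4$. Then Proposition 10 applies if $d$ is odd, and Proposition 11 applies if $d$ is even. ∎

## Appendix: proof of Lemma 6

Each sketch is given by its rows. In every case the kernel vector $x$ has value **1 at lower-case Latin letters, 2 at capitals and 3 at Greek letters**. Symmetry of the matrix, the equation $Sx=0$, the degrees and the loops can be read from the rows. The invariant $\kappa$ is the parity of the number of vertices of degree 2 or 5.

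We also solve each system over $\mathbb F_2$. A bracket names the rows used for the deduction that follows it. In each case all capitals vanish and all other coordinates are equal, so the sketch is good.

**$S_1$**, mixed edge $cY$.

$a: b+c-X$; $\ b: a+e-X$; $\ c: c+a-Y$; $\ e: e+b-Y$; $\ X: X-a-b$; $\ Y: Y-c-e$.

Over $\mathbb F_2$: $[X,a,b]\ c=a,\ e=b$; $\ [c]\ Y=0$; $\ [Y]\ a=b$; $\ [X]\ X=0$.

**$S_2$**, mixed edge $eZ$.

$a: a+b+c-e-X$; $\ b: a+b+c-e-Y$; $\ c: a+b+Z-X-Y$; $\ e: Z-a-b$; $\ X: Y-a-c$; $\ Y: X+Y-Z-b-c$; $\ Z: c+e-Y$.

Over $\mathbb F_2$: $[a,b]\ X=Y$; $\ [X,Z]\ e=a$; $\ [a,X]\ b=e$; $\ [e]\ Z=0$; $\ [Y]\ c=b$; $\ [X]\ Y=0$.

**$S_3$**, mixed edge $cY$.

$a: a+c+e-g-X$; $\ b: b+c+f-g-X$; $\ c: a+b-Y$; $\ e: a+f-Y$; $\ f: b+e-X$; $\ g: X-a-b$; $\ X: X+g-a-b-f$; $\ Y: Y-c-e$.

Over $\mathbb F_2$: $[c,g]\ X=Y=a+b$; $\ [e]\ f=b$; $\ [f]\ e=a$; $\ [Y]\ c=b$; $\ [a]\ g=a$; $\ [X]\ a=b$.

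**$S_4$**, mixed edge $aZ$.

$a: Z-b-c$; $\ b: Z-a-c$; $\ c: Y-a-b$; $\ e: \omega-f-X$; $\ f: \omega-e-X$; $\ X: X+Y-Z-e-f$; $\ Y: c+X-\omega$; $\ Z: a+b-X$; $\ \omega: e+f-Y$.

Over $\mathbb F_2$: $[a,b]\ a=b$; $\ [e,f]\ e=f$; $\ [c]\ Y=0$; $\ [Z]\ X=0$; $\ [X]\ Z=0$; $\ [a]\ c=b$; $\ [Y]\ \omega=c$; $\ [e]\ f=\omega$.

**$S_5$**, mixed edge $cW$.

$a: a+b+Z-X-Y$; $\ b: a+c-Y$; $\ c: b+c-W$; $\ e: \omega-f-X$; $\ f: \omega-e-W$; $\ X: Y-a-e$; $\ Y: X-a-b$; $\ Z: Z+a-\omega$; $\ W: W-c-f$; $\ \omega: e+f-Z$.

Over $\mathbb F_2$: $[b,X]\ e=c$; $\ [c,W]\ f=b,\ W=b+c$; $\ [e,f]\ X=0$; $\ [Y]\ a=b$; $\ [\omega,Z]\ \omega=c$; $\ [e]\ b=c$; $\ [b,c,\omega]\ Y=W=Z=0$.

**$S_6$**, mixed edge $cY$.

$a: b+X-\psi$; $\ b: a+c-Z$; $\ c: b+e-Y$; $\ e: c+X-\psi$; $\ f: \omega-g-X$; $\ g: \omega-f-Z$; $\ X: a+e+Z-f-\omega$; $\ Y: \psi-c-Z$; $\ Z: X+Z-Y-b-g$; $\ \psi: Y-a-e$; $\ \omega: f+g-X$.

Over $\mathbb F_2$: $[a,e]\ b=c$; $\ [c,\psi]\ a=b$; $\ [b]\ Z=0$; $\ [g]\ \omega=f$; $\ [X]\ e=a$; $\ [c]\ Y=0$; $\ [Y]\ \psi=c$; $\ [a]\ X=0$; $\ [Z]\ g=b$; $\ [\omega]\ f=g$.

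**$S_7$**, mixed edge $aX$.

$a: X-b-c$; $\ b: X-a-e$; $\ c: e-a$; $\ e: c-b$; $\ X: a+b-Y$; $\ Y: Y-X$.

Over $\mathbb F_2$: $[c]\ e=a$; $\ [e]\ c=b$; $\ [a]\ X=0$; $\ [Y]\ Y=0$; $\ [X]\ a=b$.

**$S_8$**, mixed edge $aX$.

$a: a+e-X$; $\ b: Z-c-e$; $\ c: c+Z-X-b$; $\ e: a-b$; $\ X: X-a-c$; $\ Y: Y-Z$; $\ Z: b+c-Y$.

Over $\mathbb F_2$: $[e]\ a=b$; $\ [a,X]\ e=c$; $\ [b]\ Z=0$; $\ [Y]\ Y=0$; $\ [Z]\ b=c$; $\ [X]\ X=0$.

**$S_9$**, mixed edge $eX$.

$a: a+b+e-\omega$; $\ b: a-c$; $\ c: e-b$; $\ e: a+c-X$; $\ f: Y-X$; $\ X: X-e-f$; $\ Y: Y+f-\omega$; $\ \omega: \omega-a-Y$.

Over $\mathbb F_2$: $[b]\ c=a$; $\ [c]\ b=e$; $\ [e]\ X=0$; $\ [f]\ Y=0$; $\ [X]\ f=e$; $\ [Y]\ \omega=f$; $\ [\omega]\ \omega=a$.

**$S_{10}$**, mixed edge $aX$.

$a: X-b-c$; $\ b: X-a-c$; $\ c: Z-a-b$; $\ e: e+f-Z$; $\ f: e-g$; $\ g: g-f$; $\ X: a+b-Y$; $\ Y: Y-X$; $\ Z: c-e$.

Over $\mathbb F_2$: $[a,b]\ a=b$; $\ [c]\ Z=0$; $\ [X]\ Y=0$; $\ [Y]\ X=0$; $\ [a]\ c=b$; $\ [Z]\ e=c$; $\ [f]\ g=e$; $\ [g]\ f=g$.

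Finally, in each sketch at most four vertices have more than three neighbours in $\Gamma$. A $K_{3,3}$ would therefore contain a vertex with exactly three neighbours, and those three would have at least three common neighbours. The rows show that this never happens. ∎
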